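\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sla}[1]{#1\!\!\!/}

\title{QCD effects beyond next-to-leading order\\ in $t\to bW$ with anomalous couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the QCD corrections of order $\alpha_s^{n+1}n_f^{\,n}$, for every $n$, to the new physics terms in the three $W$ helicity rates of $t\to bW$. The calculation covers the general vector and dipole $tWb$ vertex, with a massless $b$ quark and exact dependence on $m_W/m_t$. The dipole terms were previously known at next-to-leading order. We obtain their light-fermion contribution at next-to-next-to-leading order in closed form, and the higher orders as integrals of elementary functions. In the large-$\beta_0$ approximation, the second-order term reduces the sensitivity of $\mathcal F_L$ to the dipole coupling by $1.3\%$, half as much as the first-order term. The dipole contributions to the transverse-plus rate grow by about a third, but their ratios to the Standard Model rate barely change. We also show that the leading infrared renormalon of the dipole-to-vector ratios is entirely that of the top quark pole mass.
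\end{abstract}

\section{Introduction}

The polarization of the $W$ boson in top quark decay is a direct test of the $tWb$ vertex, and hence of New Physics (NP) coupled to the third generation. The combined ATLAS and CMS measurement of the longitudinal and transverse-plus helicity fractions is~\cite{LHC}
\begin{equation}
\mathcal F_L=0.693(14)\,,\qquad \mathcal F_+=-0.008(7)\,.
\end{equation}
In the Standard Model (SM) these fractions are known at next-to-next-to-leading order (NNLO) in QCD~\cite{CKP,CSX} and at third order~\cite{N3LO}. For a massless $b$ quark, $\mathcal F_+$ requires gluon radiation and is of order $10^{-3}$.

The NP terms are known less accurately. Drobnak, Fajfer and Kamenik obtained the helicity rates for the general vertex at next-to-leading order (NLO)~\cite{DFK,FDK}. Chromomagnetic and four-fermion operators and bottom mass effects were later added at the same order~\cite{Zhang,BCPW}. Current fits still combine the NLO dipole term with the NNLO SM rate~\cite{Haisch}. To our knowledge, the second-order results for the tensor current concern its form factors~\cite{BBHL,FF3} and the rate for emitting a real photon~\cite{BGS,G77}; for the latter, part of the third order is also known~\cite{FLSS}. These results do not determine the inclusive rates for a massive $W$, or their interference with the SM amplitude.

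Here we compute the term with the highest power of the number $n_f$ of light flavors at every order in $\alpha_s$, for each helicity and for both the interference and the squared dipole amplitude. Such terms have been studied for the SM top width~\cite{Mehen} and for the $V-A$ structure functions~\cite{GGR}. We use the light-cone variables and Borel method of~\cite{GGR}, and the cancellation of infrared singularities in ratios of heavy-to-light form factors~\cite{BF}. Our result is not the complete NNLO correction, since the non-fermionic color structures and top quark loops are not computed.

\section{Framework}

\subsection{Operators and decay rates}

We adopt the vertex and normalization of~\cite{DFK},
\begin{equation}
\frac{ig}{\sqrt2}\Big[a_L\gamma^\mu P_L-b_{LR}\frac{2i\sigma^{\mu\nu}q_\nu}{m_t}P_R+(L\leftrightarrow R)\Big],
\qquad
\Gamma(t\to bW)=\frac{g^2m_t}{32\pi}\sum_{i=L,\pm}\Gamma^i ,
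\end{equation}
where $q$ is the $W$ momentum and $m_t$ the pole mass. For $m_b=0$,
\begin{equation}
\Gamma^i=|a_L|^2\,\Gamma_a^i+2\,\mathrm{Re}(a_Lb_{LR}^*)\,\Gamma^i_{ab}+|b_{LR}|^2\,\Gamma_b^i+(L\leftrightarrow R,\ +\leftrightarrow-)\,.
\end{equation}
In the last term, $L\leftrightarrow R$ acts on the couplings. We renormalize $\alpha_s$ and $b_{LR}$ in the $\overline{\rm MS}$ scheme at $\mu=m_t$, set $m_t=1$, and write
\begin{equation}
x=m_W\,,\quad h=x^2,\quad d=1-h\,,\quad p=1+h\,,\quad a_s=\frac{\alpha_s}{4\pi}\,,\quad \lambda=\beta_0a_s\,,
\end{equation}
with $\beta_0=11-2n_f/3$.

At tree level the dipole amplitude is $\rho_i$ times the vector amplitude, with $\rho_L=2h$ and $\rho_-=2$. We also set $\rho_+=2$. Let $V$ be the vector current of helicity $i$, and write the dipole current as $\rho_iT$ with $T=V+R$. The remainder $R$ has no Born matrix element. Denoting the $VR$ and $RR$ contributions by $n_iX^i$ and $n_iY^i$, with $n_L=1/(2h)$ and $n_\pm=1$, we have exactly
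\begin{equation}\label{split}
\Gamma^i_{ab}=\rho_i\big[\Gamma_a^i+n_iX^i\big]\,,\qquad
\Gamma^i_{b}=\rho_i^2\big[\Gamma_a^i+n_i(2X^i+Y^i)\big]\,.
\end{equation}
The Born values are $\Gamma_a^{L,-}=n_{L,-}\,d^2$ and $\Gamma_a^+=0$. As the $\Gamma_a^i$ are SM rates, all new information is in $X^i$ and $Y^i$. We also compute $\Gamma_a^+$, which largely cancels against $X^+$ and should be treated in the same approximation.

The terms of order $\alpha_s^{n+1}n_f^n$ come from one gluon line with $n$ light quark bubbles, cut in all possible ways. For any of our quantities $Q$ they are contained in
\begin{equation}\label{series}
Q=C_Fa_s\sum_{n\ge0}\lambda^nQ^{(n)},\qquad
Q^{(n)}=\frac{\mathrm d^n}{\mathrm du^n}\Big[e^{5u/3}B_Q(u)-\frac{F_0}{u}\Big]_{u=0}+\frac{(-1)^nF_{n+1}}{n+1}\,.
\end{equation}
This is the standard renormalized bubble sum~\cite{BG,BBB}. The Borel function $B_Q(u)$ is the one-gluon result in four dimensions with gluon denominator $(-k^2)^{1+u}$. The $F_n$ account for the ultraviolet subtraction. If $B_Q(u,\epsilon)$ is the result in $4-2\epsilon$ dimensions with exponent $1+u-\epsilon$, and with the factor $(4\pi)^\epsilon$ removed, then
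\begin{equation}
F(\epsilon)=\sum_nF_n\epsilon^n=\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}\,\lim_{u\to0}uB_Q(u,\epsilon)\,.
\end{equation}
The leading power of $n_f$ in (\ref{series}) is exact. Retaining the full $\beta_0$ is the large-$\beta_0$ approximation. We use Feynman gauge and an anticommuting $\gamma_5$.

The top quark is at rest, with momentum $p_t$, and the $W$ moves along the third axis. With $P=p_t-q$ we define
\begin{gather}
w=q^0+q^3\in[x,1]\,,\qquad v=h/w\,,\qquad \beta=1-w\,,\qquad \alpha=1-v\,,\nonumber\\
s=P^2=\alpha\beta\,,\qquad \Delta=\alpha-\beta\,,\qquad \Sigma=\alpha+\beta=d+s\,.
\end{gather}
In two-component notation each current has the form $b_L^\dagger(A\,t_L+B\,t_R)$. For a four-vector $k$, let $\hat k=k^0-\vec k\cdot\vec\sigma$ and $\check k=k^0+\vec k\cdot\vec\sigma$. The dipole vertex is proportional to $\sla\varepsilon^*\sla q\,P_R$, so it follows from the vector vertex by replacing $t_L$ with $2\hat q\,t_R$, where $\hat q=\mathrm{diag}(v,w)$. In terms of the matrix units $E_{jk}$, and after removing $\sqrt{2n_i}$, we find
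\begin{equation}\label{AB}
\begin{array}{c|ccc}
 & L&-&+\\ \hline
V\ (B=0) & A=\mathrm{diag}(w,-v)&A=E_{12}&A=E_{21}\\
T\ (A=0)& B=\mathrm{diag}(1,-1)&B=wE_{12}&B=vE_{21}
\end{array}
\end{equation}

\subsection{Virtual corrections}

With one gluon line, virtual corrections enter only $X^L$ and $X^-$. They equal $d^2v_i$, where $v_i$ is the relative correction to $T$ minus that to $V$. Wave function renormalization cancels in this difference.

Assign Feynman parameters $y$ and $z$ to the top and bottom lines, and put $K=yp_t+zP$. Here $w=1$, so $K^2=y(y+zd)$. For a vertex $\Gamma$, the part of the numerator without loop momentum reduces on shell to
\begin{equation}\label{num}
[2d(1-y-z)-2y]\,\Gamma+2y\,\Gamma\sla P+\gamma^\rho\sla K\,\Gamma\,\sla K\gamma_\rho\,.
\end{equation}
The first term contains all the infrared singularities and is the same for $T$ and $V$. The other two terms act on the top spinor as
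\[
2y(A\hat P+B\check P)-2\,\mathrm{adj}(\hat KA\hat K)+2K^2\,\Tr B\,,
\]
where adj is the adjugate, $\hat P=\mathrm{diag}(d,0)$ and $\hat K=\mathrm{diag}(y+zd,y)$. The outgoing $b$ quark selects the first row. By (\ref{AB}), the differences between $T$ and $V$ are
\begin{equation}
\delta N_-=2yd-2K^2,\qquad \delta N_L=-2yd-2hy^2 .
\end{equation}
The part quadratic in the loop momentum involves $\gamma^\rho\gamma^\sigma\Gamma\gamma_\sigma\gamma_\rho$. This equals $4\epsilon^2\Gamma$ for $T$ and $4(1-\epsilon)^2\Gamma$ for $V$. Therefore
\begin{equation}\label{vint}
v_i(u,\epsilon)=-\frac{\Gamma(u)}{\Gamma(1+u-\epsilon)}\int_{y+z<1}\!\!\mathrm dy\,\mathrm dz\,
\frac{(1-y-z)^{u-\epsilon}}{(K^2)^{u}}\Big[2(1-2\epsilon)+\frac{u\,\delta N_i}{K^2}\Big],
\end{equation}
up to $\mathcal O(\epsilon)$ terms in $\delta N_i$, which affect neither $B_Q(u)$ nor $F(\epsilon)$.

At $\epsilon=0$ we substitute $y=\tau(1-\theta)$ and $z=\tau\theta$. The $\tau$ integrals are Euler functions. The $\theta$ integrals all reduce to
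\begin{equation}
\ell(u)=d\int_0^1\mathrm d\theta\,(1-\theta)^{-u}(1-h\theta)^{-1-u},
\end{equation}
because integration by parts gives $(1-2u)\int_0^1\mathrm d\theta\,[(1-\theta)(1-h\theta)]^{-u}=1-u\ell(u)$. The result is
\begin{equation}\label{virt}
v_i(u)=-\frac{2\,\Gamma(1+u)\Gamma(1-2u)}{\Gamma(3-u)}\Big[\frac{1-u}{u}+\kappa_i\,\ell(u)\Big],\qquad \kappa_L=-2\,,\quad\kappa_-=1\,.
\end{equation}
The residue of (\ref{vint}) at $u=0$ gives, for both helicities,
\begin{equation}\label{Feps}
F(\epsilon)=-\frac{(1-2\epsilon)\,\Gamma(4-2\epsilon)}{3\,\Gamma(3-\epsilon)\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}=-1+\frac{13}{6}\epsilon+\frac34\epsilon^2+\dots
\end{equation}
Writing $\ell(u)=\ell_0+u\ell_1+\dots$, with $\ell_0=-(d/h)\ln d$ and $\ell_1=(d/h)[\Li_2(h)+\ln^2d]$, we obtain from (\ref{series})
\begin{equation}\label{v01}
v_i^{(0)}=-\kappa_i\ell_0\,,\qquad
v_i^{(1)}=-\frac{205}{72}-\frac{\pi^2}{3}-\kappa_i\Big(\frac{19}{6}\ell_0+\ell_1\Big).
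\end{equation}

\subsection{Real emission}

For $-1<u<0$ the modified propagator is a superposition of massive ones,
\begin{equation}\label{disp}
\frac1{(-k^2)^{1+u}}=-\frac{\sin\pi u}{\pi}\int_0^\infty\frac{\mathrm d\xi}{\xi^{1+u}}\,\frac1{\xi-k^2}\,.
\end{equation}
It thus suffices to emit a gluon with $k^2=\xi$. Let $l=P-k$ be the $b$ momentum. We parametrize the diagonal of $\hat l$ as $(\alpha y,\beta z)$, so that the product of its off-diagonal entries is $syz$. With $r=1-y-z$,
\begin{equation}
\xi=sr\,,\qquad t\equiv1-(p_t-k)^2=d\,r+\beta y+\alpha z\,,\qquad y,z,r\ge0\,.
\end{equation}
For gluon polarization $e$ and $C=A+B$, the two diagrams give the amplitude
\begin{equation}
b_L^\dagger\Big[\frac{\check e\hat PC}{s}-\frac{2e^0C-A\hat k\check e-B\check k\hat e}{t}\Big]\chi_t\,,
\end{equation}
where $\chi_t$ is the top spinor. We sum over spins using $\sigma^\rho M\sigma_\rho=-2\,\mathrm{adj}\,M$ and $\sigma^\rho M\bar\sigma_\rho=2\,\Tr M$. The interference $W$ of two currents $(A,B)$ and $(A',B')$ is then
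\begin{align}
\frac W2={}&\frac{\Tr[(s\hat k-\xi\hat P)\,CC'^T]}{s^2}\nonumber\\
&+\frac1{t^2}\Tr\,\hat l\Big[(2+\xi+t)(A\hat kA'^T+B\check kB'^T)-(2+\xi)CC'^T+t(AB'^T+BA'^T)\Big]\nonumber\\
&+\frac1{st}\Big\{\Tr\,\hat l\big[\hat PCC'^T+\mathrm{adj}(\hat PC)\,\hat kA'^T-\Tr(\hat PC)\,\check kB'^T\big]+(\text{primed}\leftrightarrow\text{unprimed})\Big\}.
\label{Wgen}
\end{align}
This vanishes for $A=\mathrm{diag}(w,v)$, $B=-1$ and arbitrary $\xi$, as the Ward identity of the weak current requires.

We insert (\ref{AB}) and eliminate $y^2$ and $z^2$ using $t=d-\alpha wy-\beta vz$. With $S=(2+\xi)\,syz/t^2$,
\begin{align}
W^L_{VR}&=4\Big[(1-2\alpha)y+(1-2\beta)z+\frac{s(y+z)+[d-(3+4h)s+2s^2]yz}{t}-2hS\Big],\nonumber\\
W^L_{RR}&=8\Big[\alpha y+\beta z+(2h-s)\frac{syz}{t}-d\,S\Big],\nonumber\\
W^-_{VR}&=2\Big[-z-\frac{\alpha y(z+\beta)}{t}+S\Big],\label{Ws}\\
W^-_{RR}&=2\Big[\alpha y+\beta z+(p-\Delta)\frac{syz}{t}-d\,S\Big],\nonumber\\
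W^+_{VV}&=2\Big[\frac y\alpha+\Big(s+\frac{2\beta v}{\alpha}\Big)\frac zt+(2\beta-s)\frac{yz}{t}-(2+\xi)\frac{\beta vz}{t^2}-S\Big].\nonumber
\end{align}
The functions $W^+_{VR}$ and $W^+_{RR}$ follow from $W^-_{VR}$ and $W^-_{RR}$ by $\alpha\leftrightarrow\beta$, $y\leftrightarrow z$. Since $t\ge\beta$ and $t\ge\alpha z$, all these expressions are bounded, and no infrared subtraction is needed.

The three-body phase space is $\mathrm ds\,\mathrm dt/(128\pi^3)$ and the two-body one is $d/(8\pi)$. In units where the Born rate is $d^2$, the emission rate at fixed $\xi$ is therefore
\[
C_Fa_s\int\mathrm ds\,\mathrm dt\,W=C_Fa_s\int\frac{\mathrm dw}{w}\,\Delta^2\int_0^{\bar r}\mathrm dz\,W\,,\qquad \bar r=1-r\,.
\]
In the $z$ integral, $t$ runs linearly from $t_\beta=\beta+r(d-\beta)$ to $t_\alpha=\alpha+r(d-\alpha)$. Put $\Lambda=\ln(t_\alpha/t_\beta)$. Applying $\Delta^2\int\mathrm dz$ to $y$ (or $z$), $(y\pm z)/t$, $yz/t$ and $S/s$ gives, respectively,
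\begin{gather}
e_0=\tfrac12\Delta^2\bar r^2,\qquad e_+=\Delta\bar r\Lambda\,,\qquad e_-=(t_\alpha+t_\beta)\Lambda-2\Delta\bar r\,,\nonumber\\
e_1=\tfrac12\bar r(t_\alpha+t_\beta)-t_\alpha t_\beta\Lambda/\Delta\,,\qquad e_2=(2+sr)\,e_-/\Delta\,.
\end{gather}
The remaining terms of $W^+_{VV}$ give
\begin{equation}
e_3=\frac{e_0+\beta v(e_+-e_-)}{\alpha}-\beta v(2+sr)\Big(\Lambda-\frac{\Delta\bar r}{t_\alpha}\Big).
\end{equation}
Finally, (\ref{disp}) instructs us to form
\begin{equation}\label{bracket}
\av f=-\frac{\sin\pi u}{\pi}\int_x^1\frac{\mathrm dw}{w}\,s^{-u}\int_0^1\frac{\mathrm dr}{r^{1+u}}\,f\,,
\end{equation}
continued analytically from $u<0$. This yields our main result:
\begin{align}
B_{X^L}&=d^2v_L+4\big\langle2(h-s)e_0+se_++[d-(3+4h)s+2s^2]e_1-2hs\,e_2\big\rangle,\nonumber\\
B_{X^-}&=d^2v_-+\big\langle-2e_0-s(e_++e_-)-(\Sigma+\Delta)e_1+2s\,e_2\big\rangle,\nonumber\\
B_{X^+}&=\big\langle-2e_0-s(e_+-e_-)-(\Sigma-\Delta)e_1+2s\,e_2\big\rangle,\nonumber\\
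B_{Y^L}&=8\big\langle\Sigma e_0+(2h-s)s\,e_1-d\,s\,e_2\big\rangle,\label{main}\\
B_{Y^\pm}&=2\big\langle\Sigma e_0+(p\pm\Delta)s\,e_1-d\,s\,e_2\big\rangle,\nonumber\\
B_{\Gamma_a^+}&=\big\langle2e_3+s(e_+-e_-)+2(d-\Delta)e_1-2s\,e_2\big\rangle.\nonumber
\end{align}
The subtraction function is $d^2F(\epsilon)$ for $X^L$ and $X^-$, and zero otherwise. Together with (\ref{split}) and (\ref{series}), these formulae determine the dipole rates in terms of the SM ones at all orders in $\lambda$.

For the first two orders we expand $\av f=d^{-2u}[\av f_0-u\av f_1+\mathcal O(u^2)]$. A term $\av f$ in (\ref{main}) then contributes
\begin{equation}\label{two}
C_Fa_s\Big\{\av f_0+\lambda\Big[\Big(\frac53-2\ln d\Big)\av f_0-\av f_1\Big]\Big\}.
\end{equation}
All the required $\av f_0$ and $\av f_1$ are evaluated in closed form in the Appendix. The $\alpha_s^2n_f$ terms follow from (\ref{v01}) and (\ref{two}) by $\lambda\to-\frac23n_fa_s$.

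\subsection{Large orders}

Fix $0<x<1$. We first show that the brackets in (\ref{main}) are analytic for $\mathrm{Re}\,u<1$. For any of their integrands $f$, let $\Phi(\xi)=\int_{s>\xi}(\mathrm dw/w)\,f(w,r=\xi/s)$. Then
\begin{equation}\label{mellin}
\av f=\frac{\sin\pi u}{\pi u}\Big[\Phi(0)-u\int_0^1\frac{\mathrm d\xi}{\xi^{1+u}}\big(\Phi(\xi)-\Phi(0)\big)\Big].
\end{equation}
For $\beta\ge(1-x)/2$, both $s$ and $t$ are bounded away from zero, so this region contributes $\mathcal O(\xi)$ to $\Phi(\xi)-\Phi(0)$. For smaller $\beta$, both $\alpha$ and $\Delta$ are bounded away from zero, and $s$ is comparable to $\beta$. The only singular dependence on $r$ is then through $\ln t_\beta$, which always comes multiplied by $\beta$ or $t_\beta$. Since $\beta\le t_\beta\le d$, the function $f$ is bounded and $|\partial_rf|\le\text{const}\,(1+|\ln\beta|)$. The range $s<\xi$ therefore contributes $\mathcal O(\xi)$, and the range $s>\xi$ contributes $\mathcal O(\xi\ln^2\xi)$. Hence (\ref{mellin}) converges for $\mathrm{Re}\,u<1$.

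The only singularity in the strip $0<\mathrm{Re}\,u<1$ is thus the pole of (\ref{virt}) at $u=1/2$. Using $\ell(1/2)=2$,
\begin{equation}
v_L\simeq\frac{4}{1-2u}\,,\qquad v_-\simeq-\frac4{1-2u}\,.
\end{equation}
The ratio of the pole mass to the $\overline{\rm MS}$ mass has the Borel function $6(1-u)\Gamma(u)\Gamma(1-2u)/\Gamma(3-u)$~\cite{BB}, whose pole is $4/(1-2u)$. The short-distance Wilson coefficient is $b_{LR}/m_t$. At fixed Wilson coefficient, $b_{LR}\rho_L\propto1/m_t$ and $b_{LR}\rho_-\propto m_t$. The poles therefore cancel in $b_{LR}\Gamma^i_{ab}/\Gamma^i_a$ and $|b_{LR}|^2\Gamma_b^i/\Gamma_a^i$ for $i=L,-$, once $m_t$ is expressed through a short-distance mass. The transverse-plus rates have no such pole. In the large-$\beta_0$ limit, none of these quantities has a renormalon ambiguity linear in $\Lambda_{\rm QCD}/m_t$. Linear power corrections to SM top production and decay are discussed in~\cite{MMNO}.

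\subsection{Checks}

At first order, evaluating our formulae at $x=0.465$ reproduces $\Gamma^L_{ab}$, $\Gamma_b^L$ and all three transverse-plus rates of~\cite{DFK}. The coefficients $v_i^{(0)}$ are the form factor ratios of~\cite{BF}. The linear term of (\ref{Feps}) gives the $n_f$ part of the two-loop anomalous dimension of the tensor current~\cite{BG}.

A second-order test is available at $x=0$. There the normalized transverse dipole rate is the function $G_{77}$ of $b\to s\gamma$, and the normalized longitudinal vector rate is the SM top width. Their known $\alpha_s^2n_f$ terms~\cite{G77,BCST} correspond to
\begin{equation}\label{known}
G_{77}^{(1)}=\frac{251}{36}-\frac{32\pi^2}{9}-12\zeta_3\,,\qquad
\Gamma_{\rm SM}^{(1)}=\frac{16}{3}-\frac{23\pi^2}{9}-12\zeta_3\,.
\end{equation}
In this limit (\ref{Wgen}) gives $W^-_{TT}-W^L_{VV}=4w^2yz/t$. The real part of the difference is thus $4\av{(1-s)^2e_1}$, and the Appendix gives $16/3-\pi^2/3$ for its second-order coefficient. The numerators (\ref{num}) of the two currents coincide, so the virtual part is twice (\ref{vint}) with $\delta N_i=0$. It contributes $-133/36-2\pi^2/3$. The sum is $59/36-\pi^2$, which is exactly the difference of the two numbers in (\ref{known}).

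\subsection{Effects on the helicity fractions}

For $i=L,-$ we write
\[
\frac{\Gamma^i_{ab}}{\rho_i\Gamma_a^i}\,,\ \frac{\Gamma^i_{b}}{\rho_i^2\Gamma_a^i}=1+C_Fa_s\big(c^{(0)}+\lambda c^{(1)}+\dots\big),
\]
and for the transverse-plus rates $\Gamma^+=C_Fa_s(c^{(0)}+\lambda c^{(1)}+\dots)$. Table~\ref{tab} gives the coefficients obtained by substituting $x=0.465$ in the closed formulae.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc|ccc}
 &$L,ab$&$L,b$&$-,ab$&$-,b$&$+,a$&$+,ab$&$+,b$\\ \hline
$c^{(0)}$&$2.211$&$4.949$&$-1.244$&$-2.347$&$0.1674$&$0.0799$&$0.0466$\\
$c^{(1)}$&$4.326$&$11.437$&$-12.122$&$-23.498$&$0.8908$&$0.4169$&$0.2323$
\end{tabular}
\caption{First- and second-order coefficients at $m_W/m_t=0.465$.}\label{tab}
\end{table}

Consider a single dipole coupling, and put $b=\mathrm{Re}(b_{LR}/a_L)$ and $\mathcal R_i=\Gamma^i_{ab}/\Gamma^i_a$. To first order in the coupling,
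\begin{equation}
\frac{\Gamma}{\Gamma^{\rm SM}}=1+2b\,\bar{\mathcal R}\,,\qquad
\frac{\mathcal F_i}{\mathcal F_i^{\rm SM}}=1+2b\,(\mathcal R_i-\bar{\mathcal R})\,,\qquad
\bar{\mathcal R}=\sum_j\mathcal F_j^{\rm SM}\mathcal R_j\,.
\end{equation}
We take $\alpha_s=0.108$, $n_f=5$, and the massless NNLO values $\mathcal F^{\rm SM}_{L,-,+}=0.688,\ 0.311,\ 0.0013$~\cite{CKP,CSX}. Displaying the successive orders of $\mathcal R_L$ and $\mathcal R_-$, we find
\begin{align}
\partial\mathcal F_L/\partial b&=-0.671\,(1-0.025-0.013)\simeq-0.645\,,\nonumber\\
\partial\ln\Gamma/\partial b&=1.840\,(1-0.0014-0.0051)\simeq1.828\,.
\end{align}
For $\mathcal F_L$ the new term is half the NLO one. For the total width it is the larger of the two, because the NLO terms of $\mathcal R_L$ and $\mathcal R_-$ nearly cancel.

The rates $\Gamma^+_a$, $\Gamma^+_{ab}$ and $\Gamma^+_b$ increase by $35\%$, $34\%$ and $33\%$. The ratio $\mathcal R_+$ moves only from $0.477$ to $0.475$, and $\mathcal F_+/\mathcal F_+^{\rm SM}=1-0.88\,b$ for $m_b=0$.

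These second-order numbers rely on the large-$\beta_0$ approximation and are estimates of the full NNLO effect. For comparison, the complete NNLO correction to $\Gamma_a^+$ is $20\%$~\cite{CKP,CSX}. For the ratio of radiative to semileptonic $b$ decay rates in the pole scheme, the approximation overshoots by about a third~\cite{G77}.

\section{Conclusions}

We have extended the QCD corrections to the dipole terms in the helicity rates of $t\to bW$ beyond NLO. The leading power of $n_f$ is given at every order by (\ref{virt}) and (\ref{main}), and in closed form at NNLO. In the large-$\beta_0$ approximation the second order lowers the sensitivity of $\mathcal F_L$ to the dipole coupling by $1.3\%$. It leaves the relative NP effect in $\mathcal F_+$ almost unchanged, which supports the NLO conclusion of~\cite{DFK,FDK} that the coupling $b_{LR}$ cannot lift $\mathcal F_+$ above the per-mille level. The leading renormalon of the dipole-to-vector ratios is removed by using a short-distance top mass.

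The remaining NNLO color structures and the $b$ mass dependence at this order are still to be computed. We have not revisited the indirect constraints from $B$ physics.

\appendix
\section{Analytical formulae}

Define
\begin{gather*}
L_\beta=\ln\frac d\beta\,,\qquad \chi_\beta=\frac{\beta L_\beta}{d-\beta}\,,\qquad \phi_\beta=L_\beta^2-\Li_2\Big(1-\frac d\beta\Big),
\end{gather*}
and likewise for $\alpha$. Put $L_\pm=L_\beta\pm L_\alpha$, $\chi_\pm=\chi_\alpha\pm\chi_\beta$ and $\Psi=\phi_\alpha-\phi_\beta$. Below, $\int$ stands for $\int_x^1\mathrm dw/w$. Expanding (\ref{bracket}) gives
\[
\av f_0=\int f|_{r=0}\,,\qquad \av f_1=\int\mathcal Nf\,,\qquad
\mathcal Nf=-L_+f|_{r=0}+\int_0^1\frac{\mathrm dr}{r}\big(f-f|_{r=0}\big).
\]
The basic $r$ integrals are
\[
\mathcal N\Lambda=\Psi\,,\qquad \mathcal N(r\Lambda)=\chi_-\,,\qquad
\mathcal N(r^2\Lambda)=\frac{\alpha(1-\chi_\alpha)}{2(d-\alpha)}-\frac{\beta(1-\chi_\beta)}{2(d-\beta)}\,.
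\]
They lead to
\begin{align*}
\mathcal Ne_0={}&-\Delta^2(\tfrac12L_++\tfrac34)\,,\qquad\qquad \mathcal Ne_+=\Delta(\Psi-\chi_-)\,,\\
\mathcal Ne_-={}&\Sigma\Psi+(d-s)\chi_-+2\Delta(L_++1)\,,\\
\mathcal Ne_1={}&-\tfrac32e_1|_{r=0}-\tfrac12\Sigma L_+-s\Psi/\Delta-\tfrac12d\,\chi_+\,,\\
\mathcal Ne_2={}&4L_++4-s+\frac{d(d-s)(2-\chi_+)}{4h}+\frac{2\Sigma\Psi}{\Delta}
+\Big[2d-ps+s^2-\frac{(d-s)(d^2-ps)}{4h}\Big]\frac{\chi_-}{\Delta}\,,\\
\mathcal Ne_3={}&-\frac{2\beta v\Sigma}{\alpha}\Psi-\frac{\Delta(3\Delta+8\beta v)}{4\alpha}-s\Delta
+\Big[\frac{v^2}{h}+\frac{9hw-13v-w^2-11}{2}+7h+\frac{11d^2}{2\alpha}\Big]L_\beta\\
&+\Big[\frac{2-3h}{2h}w^2-v^2+\frac{(13h-8)w-v-15}{2}+7h+\frac{11d^2}{2\alpha}\Big]L_\alpha\,.
\end{align*}

For the $w$ integrals we reduce powers of $s$ with $\Delta^2=d^2-2ps+s^2$, and integrate by parts using
\[
w\partial_ws=-\Delta\,,\qquad w\partial_wL_-=\frac{d-s}{s}\,,\qquad w\partial_w\Psi=-\frac{(2d-s)L_++\Delta L_-}{s}\,.
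\]
Apart from logarithms and $\zeta_2$, the following integrals remain:
\begin{align*}
D&=\int L_+=\Li_2(d)\,,& E&=\int L_-=\zeta_2+2\Li_2(-x)\,,\\
U_0&=\int\frac{L_-}{\Delta}=\frac{U(-x)-U(x)}{2x}\,,& U_1&=\int\frac{(w+v)L_-}{\Delta}=U(x)+U(-x)-U(h)\,,\\
K_0&=-\int\frac{\Psi}{\Delta}=\frac{K(-x)-K(x)}{2x}\,,& K_1&=-\int\frac{(w+v)\Psi}{\Delta}=K(x)+K(-x)-K(h)\,,
\end{align*}
\begin{align*}
J&=-\int\Psi=4\zeta_3+2\Li_3(-x)+2E\ln d+2S_{1,2}(h)-4S_{1,2}(x)-4S_{1,2}(-x)\,,\\
J_\alpha&=-\int\frac\Psi\alpha=4\zeta_3+\Li_3(-x)-2S_{1,2}(-x)+\tfrac12[J-K(h)]\,.
\end{align*}
Here $S_{1,2}(z)=\frac12\int_0^z\ln^2(1-y)\,\mathrm dy/y$, and
\[
U(z)=\mathrm{Re}\,\Li_2(1-z)\,,\qquad K(z)=2\,\mathrm{Re}\,\Li_3(1-z)+2\zeta_3-2\Li_3(z)+\ln|z|\,\Li_2(z)\,.
\]
To derive these, we map the terms containing $L_\alpha$ or $\phi_\alpha$ to the interval $[h,x]$ by $w\to h/w$, and take partial fractions. The function $K(z)$ is the principal value of $\int_h^1\phi_\beta\,\mathrm dw/(w-c)$ with $1-z=d/(1-c)$. Its series in $1-z$ follows from
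\[
d^{-k}\int_0^d\beta^{k-1}\phi_\beta\,\mathrm d\beta=\frac1k\Big(\frac3{k^2}+\zeta_2-\sum_{j\le k}\frac1{j^2}\Big).
\]
The function $J$ solves $\mathrm dJ/\mathrm dx=[2\Li_2(-x)-4\ln^2(1+x)]/x-4xE/d$ with $J(1)=0$. For $J_\alpha$, the substitution $\beta=d/(1+y)$ turns $\phi_\beta$ into $\ln^2(1+y)-\Li_2(-y)$.

We abbreviate $H=-\ln h$, $M=\ln(1+x)$, $\omega=\zeta_2+4M^2$, $\bar x=1-x$, and $\av f_*=\av f_1+\frac32\av f_0$. The integrals needed in (\ref{main}) are
\begin{align*}
\av{e_0}_0={}&\tfrac14dp-\tfrac12hH\,,\\
\av{e_0}_1={}&hD-\tfrac34dp+\tfrac14h(3-h)H\,,\\[3pt]
\av{se_0}_0={}&\tfrac1{12}d(1+10h+h^2)-\tfrac12phH\,,\\
\av{se_0}_1={}&phD-\tfrac1{36}d(7+82h+7h^2)+\tfrac1{12}h(9-h^2)H\,,\\[3pt]
\av{se_+}_0={}&\tfrac14d(1+5h)-\tfrac12h(2+h)H\,,\\
\av{se_+}_1={}&\tfrac12(1+2h+3h^2)D-\tfrac12d(3+4h)+\tfrac12h(4-3h)H\,,\\[3pt]
\av{e_1}_0={}&U_1-pU_0+\tfrac12(H-d)\,,\\
\av{e_1}_*={}&pK_0-K_1+\frac{(1-3h)D-d^2\zeta_2}{2h}+\tfrac12(d+hH)\,,\\[3pt]
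\av{se_1}_0={}&2pU_1-(1+6h+h^2)U_0+\tfrac12(1+4h)H-\tfrac14d(9+h)\,,\\
\av{se_1}_*={}&(1+6h+h^2)K_0-2pK_1+(1-6h)D+\tfrac18d(21+5h)+\tfrac14(h^2+8h-2)H\,,\\[3pt]
\av{s^2e_1}_0={}&(3+10h+3h^2)U_1-p(1+14h+h^2)U_0+\tfrac12(1+12h+8h^2)H\\
&-\tfrac1{12}d(47+77h+2h^2)\,,\\
\av{s^2e_1}_*={}&p(1+14h+h^2)K_0-(3+10h+3h^2)K_1+3(1-4h-4h^2)D\\
&+\tfrac1{72}d(301+664h+31h^2)+\tfrac1{12}(2h^3+75h^2+15h-6)H\,,\\[3pt]
\av{se_2}_0={}&4(1+3h)U_0-2(3+h)U_1+6d-2(1+2h)H\,,\\
\av{se_2}_1={}&2(3+h)K_1-4(1+3h)K_0+d^2U_0+\frac{(1-2h+25h^2)D-d^2U_1}{2h}\\
&+\tfrac18d(h-67)+\tfrac14(9-24h)H\,,\\[3pt]
\av{se_-}_0={}&(2+4h)E-d(5+h)M-\tfrac14\bar x^2(13-10x+9x^2)\,,\\
\av{se_-}_1={}&-(2+4h)J+\tfrac12d(5+h)\omega+(h^2+h-1)E+\bar xM(12+15x^2-5x^3)\\
&+\tfrac12\bar x^2(14-8x+11x^2)\,,\\[3pt]
\av{\Delta e_1}_0={}&-pE+2dM+\tfrac14\bar x^2(7-2x-x^2)\,,\\
\av{\Delta e_1}_*={}&pJ-d\,\omega-\tfrac12p^2E+\frac{d^3M^2}{2h}-\frac{\bar xM}{2x}(2+9x-7x^2+3x^3+x^4)\\
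&-\tfrac18\bar x^2(17-2x+x^2)\,,\\[3pt]
\av{s\Delta e_1}_0={}&-(1+4h+h^2)E+3pdM+\tfrac1{12}\bar x^2(20-20x+39x^2-2x^3-x^4)\,,\\
\av{s\Delta e_1}_*={}&(1+4h+h^2)J-\tfrac32dp\,\omega-\tfrac12(1+6h+7h^2)E\\
&-\tfrac16\bar xM(17-7x+92x^2-44x^3+x^4+x^5)\\
&-\tfrac1{36}\bar x^2(56-26x+183x^2-8x^3-7x^4)\,,\\[3pt]
\av{e_3}_0={}&2pE-d^2(2E+\zeta_2-D)+\tfrac14d+\tfrac{11}2x\bar x^2+\tfrac14h(2-3h)H-\tfrac12d(11-3h)M\,,\\
\av{e_3}_1={}&2d^2J_\alpha-2pJ+pd\,\omega+\tfrac{11}4d^2(\zeta_2+2M^2)+(1+2h+2h^2)E\\
&-\tfrac14(19-22h+h^2)D+\bar xM(6-x+8x^2-7x^3)+\tfrac12h(7h-10)H\\
&-\tfrac14\bar x(3+19x-29x^2-x^3)\,.
\end{align*}
At $x=0.465$ the basic integrals are
\begin{gather*}
D=1.042630\,,\quad E=0.805228\,,\quad U_0=1.855532\,,\quad U_1=1.946086\,,\\
K_0=5.870885\,,\quad K_1=6.389784\,,\quad J=3.079730\,,\quad J_\alpha=4.131369\,.
\end{gather*}

\begin{thebibliography}{99}
\bibitem{LHC} ATLAS and CMS Collaborations, arXiv:2005.03799.
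\bibitem{CKP} A.~Czarnecki, J.~G.~K\"orner and J.~H.~Piclum, arXiv:1005.2625.
\bibitem{CSX} L.~Chen, Z.-G.~Si and G.~Xu, arXiv:2612.24399.
\bibitem{N3LO} L.~Chen, X.~Chen, X.~Guan and Y.-Q.~Ma, arXiv:2309.01937.
\bibitem{DFK} J.~Drobnak, S.~Fajfer and J.~F.~Kamenik, arXiv:1010.2402.
\bibitem{FDK} S.~Fajfer, J.~Drobnak and J.~Kamenik, \emph{QCD effects and search for new physics in $t\to bW$}, Proceedings of EPS-HEP 2011.
\bibitem{Zhang} C.~Zhang, arXiv:1404.1264.
\bibitem{BCPW} R.~Boughezal, C.-Y.~Chen, F.~Petriello and D.~Wiegand, arXiv:1907.00997.
\bibitem{Haisch} U.~Haisch, arXiv:2612.08210.
\bibitem{BBHL} G.~Bell, M.~Beneke, T.~Huber and X.-Q.~Li, arXiv:1007.3758.
\bibitem{FF3} M.~Fael, T.~Huber, F.~Lange, J.~M\"uller, K.~Sch\"onwald and M.~Steinhauser, arXiv:2406.08182.
\bibitem{BGS} K.~Bieri, C.~Greub and M.~Steinhauser, hep-ph/0302051.
\bibitem{G77} I.~Blokland, A.~Czarnecki, M.~Misiak, M.~\'Slusarczyk and F.~Tkachov, hep-ph/0506055.
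\bibitem{FLSS} M.~Fael, F.~Lange, K.~Sch\"onwald and M.~Steinhauser, arXiv:2603.15751.
\bibitem{Mehen} T.~Mehen, hep-ph/9602410 and hep-ph/9707403.
\bibitem{GGR} P.~Gambino, E.~Gardi and G.~Ridolfi, hep-ph/0610140.
\bibitem{BF} M.~Beneke and T.~Feldmann, hep-ph/0008255.
\bibitem{BG} D.~J.~Broadhurst and A.~G.~Grozin, hep-ph/9410240.
\bibitem{BBB} P.~Ball, M.~Beneke and V.~M.~Braun, hep-ph/9502300.
\bibitem{BB} M.~Beneke and V.~M.~Braun, hep-ph/9402364.
\bibitem{MMNO} S.~Makarov, K.~Melnikov, P.~Nason and M.~A.~Ozcelik, arXiv:2408.00632.
\bibitem{BCST} I.~Blokland, A.~Czarnecki, M.~\'Slusarczyk and F.~Tkachov, hep-ph/0403221.
\end{thebibliography}

\end{document}
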